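\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\proof}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\title{Optimality of message passing up to a linear number of matrix--vector products, with applications to mobile communication systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a vector $x$ with bounded i.i.d.\ coordinates from a noisy observation of $C^Tx$, where $C$ is a $k\times n$ matrix with i.i.d.\ entries. In a code division multiple access system, $k$ is the number of users and $n$ is the code length. We consider all receivers that use $C$ only through adaptively chosen matrix--vector products, with no restriction on what they compute in between.

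For standard normal entries, we prove that order $n$ products are needed to pass the barrier at which Bayes approximate message passing stops. With fewer products, success is exponentially unlikely. Earlier optimality results allow a bounded number of products and Lipschitz operations. For entries $\pm1$ and finite-precision arithmetic, we prove the same statement up to $n^{1/2-o(1)}$ products.

As an application, we determine how many stages of interference cancellation are needed to decode every bit at low noise. If $k/n\to\beta$, the answer is $\log^*n+O(1)$ for $\beta<\beta_*\approx2.085$, and at least a power of $n$ for $\beta>\beta_*$. With a fixed number $s\ge2$ of stages, the best receiver serves asymptotically $n/(2\log^{(s)}n)$ users, where $\log^{(s)}$ is the $s$-fold iterated logarithm.
\end{abstract}

\section{Introduction}

Let $C$ be a $k\times n$ matrix with i.i.d.\ entries of mean 0 and variance 1, and let $W=\frac1nCC^T$ be its sample covariance matrix. In a code division multiple access (CDMA) system, row $i$ of $C$ is the code of user $i$, who sends a symbol $x_i$. With $A=C^T/\sqrt n$, so that $W=A^TA$, the base station observes
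\begin{equation}\label{model}
y=Ax+\sigma w,
\end{equation}
where $w$ is a standard normal vector. The ratio $\beta=k/n$ is called the load. The same model underlies compressed sensing and high-dimensional regression.

Practical receivers estimate $x$ in stages, and multiply by $A$ and $A^T$ once in each stage \cite{VA}. The basic examples are soft-decision and hard-decision parallel interference cancellation (SD-PIC and HD-PIC). Fey, van der Hofstad and Klok \cite{FHK} bounded the error probability of SD-PIC by large deviations of the extreme eigenvalues of $W$. For entries $\pm1$ and $\sigma=0$, they showed that $s$ stages decode $k=o(n^{s/(s+1)}/\log n)$ users without error, and that infinitely many stages decode $k=o(n/\log\log n)$ users. They report results for HD-PIC in the range $k=o(n/\log n)$, see also \cite{HK,LV}, and they leave the noisy case open. Behind these comparisons lies a general question. How well can \emph{any} receiver do with a given number of stages?

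A candidate for the best receiver is Bayes approximate message passing (AMP). It was introduced for CDMA by Kabashima \cite{Kab}, see also \cite{DMM}, and analysed rigorously by Bayati and Montanari \cite{BM}. Its performance follows a scalar recursion, which stops at its smallest fixed point. The unrestricted Bayes estimator is described by a fixed point of the same recursion \cite{Tan,RP,BKMMZ}, but at high load this can be a much better one. It is widely conjectured that efficient algorithms cannot close this gap. Celentano, Montanari and Wu \cite{CMW} and Montanari and Wu \cite{MW} proved that Bayes AMP is optimal among first order methods built from Lipschitz maps, when the number of iterations stays fixed as $n\to\infty$. This does not exclude that $\log n$ iterations do better. Lower bounds for a growing number of arbitrary products are known for other problems, such as eigenvector computation \cite{SER}, linear systems \cite{BHSW} and the detection of planted structures \cite{RWYZ}. They do not locate the threshold of AMP.

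In this article, we prove that the limit of AMP binds every algorithm that makes at most a small constant times $n$ adaptive products with a Gaussian matrix $C$. No regularity and no bound on computing time is assumed. The linear order cannot be improved, since $k$ products reveal $C$. The result has the form of a large deviation bound, and a pointwise comparison of densities carries it over to entries $\pm1$. In that case the products must have finite precision, and our proof reaches $n^{1/2-o(1)}$ of them.

For CDMA, this answers the above question in three regimes. At fixed load and noise, we find the best bit-error rate. At fixed load and low noise, we find that the number of stages needed for error-free decoding jumps from $\log^*n+O(1)$ to a power of $n$ at an explicit load. For a fixed number $s\ge2$ of stages, we find the largest number of users, including the constant.

Section \ref{sec-gauss} contains the main bound, for Gaussian entries. Section \ref{sec-pm} treats entries $\pm1$. In Section \ref{sec-ber} we compute the optimal bit-error rate, and in Section \ref{sec-cdma} we turn to error-free decoding.

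\section{Standard normal entries of $C$}\label{sec-gauss}

In this section, we prove that it is a large deviation for a receiver to improve on the recursion of AMP.

\subsection{Large deviations for multistage receivers}

The coordinates of $x$ are i.i.d.\ with an arbitrary law on $[-1,1]$, and $x,C,w$ are independent. We write $\|\cdot\|$ for the Euclidean norm and the operator norm. The letters $G$ and $g$ denote a standard normal variable and vector, independent of everything introduced before.

An \emph{$(s,t)$-receiver} is given $y$ and works in $s$ stages. In each stage, it first chooses one or more vectors $v\in\R^k$ and is told the products $Av$ (\emph{spreading}). It then chooses one or more vectors $u\in\R^n$ and is told the products $A^Tu$ (\emph{despreading}). The numbers of vectors are fixed in advance, and their total is at most $t$. At the end it outputs $\hat x\in[-1,1]^k$. All choices are measurable functions of the earlier observations and of independent randomness. In particular, every algorithm that makes $t$ fully adaptive products is a $(t,2t)$-receiver.

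We compare such receivers with the scalar channel $Y=\sqrt\gamma\,x_1+G$, which has signal-to-noise ratio $\gamma\ge0$. A \emph{loss} is a continuous function $\ell:[-1,1]^2\to[0,1]$. Put
\[
m(\gamma)=\expec\big[(x_1-\expec[x_1|Y])^2\big],\qquad
R_\ell(\gamma)=\expec\Big[\min_{a}\expec[\ell(x_1,a)|Y]\Big].
\]
The function $m$ is continuous and non-increasing. After $j$ stages, Bayes AMP provides each user with a scalar channel of ratio $\Gamma_j$, where
\begin{equation}\label{SE}
\Gamma_0=0,\qquad \Gamma_j=\frac1{\sigma^2+\beta m(\Gamma_{j-1})}.
\end{equation}
The price of $t$ adaptive products turns out to be of order
\[
\Delta=t\log\Big(2+\frac n{t\sigma}\Big).
\]

\begin{theorem}\label{thm-main}
For every $B\ge1$ there exists $c>0$ such that the following holds. Let $C_{ij}$ be standard normal, $\beta=k/n\le B$, $0<\sigma\le B$ and $0<\eps\le1$. Let $\gamma_0=0$, and let $\gamma_1,\ldots,\gamma_s>0$ satisfy
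\begin{equation}\label{super}
\gamma_j\big(\sigma^2+\beta m(\gamma_{j-1})-\beta\eps\big)\ge1+\eps,\qquad 1\le j\le s.
\end{equation}
If $\Delta\le c\eps^2k$, then, for every $(s,t)$-receiver and every loss $\ell$,
\begin{equation}\label{mainbd}
\prob\Big(\frac1k\sum_{i=1}^k\ell(x_i,\hat x_i)\le R_\ell(\gamma_s)-\eps\Big)\le e^{-c\eps^2k}.
\end{equation}
\end{theorem}

The constant $c$ does not depend on $s$. We may therefore take a constant sequence $\gamma_1=\cdots=\gamma_s$ of any length, decreasing $\eps$ if necessary, and obtain the following. Here and below, `fixed $\beta$' means that $k/n\to\beta\in(0,\infty)$.

\begin{corollary}\label{cor-linear}
Let $C_{ij}$ be standard normal, fix $\beta$ and $\sigma>0$, and suppose that $\gamma(\sigma^2+\beta m(\gamma))>1$. For every $\eps>0$ there exists $c'>0$ such that, for large $n$, every receiver with at most $c'n$ products has average loss larger than $R_\ell(\gamma)-\eps$ with probability at least $1-e^{-c'n}$.
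\end{corollary}

Some dependence on $\sigma$ is unavoidable. When $\sigma=0$ and $x_i=\pm1$, one row of $A$ and one coordinate of $y$ determine $x$ almost surely. Theorem \ref{thm-stages}(b) below shows that the factor $\log(1/\sigma)$ in $\Delta$ has the right order.

We next explain the idea of the proof. Suppose that the overlaps of $x$ with the spread vectors were known in advance. Then the answer to a spreading could be simulated without any further access to $x$. The answer to a despreading would be close to an observation of $x$ in Gaussian noise. The signal-to-noise ratios of these observations add up, and a supermartingale bounds their sum by about $1/(\sigma^2+\dist(x,V)^2/n)$, where $V$ is the span of the spread vectors. This gives (\ref{SE}). We cannot reveal the true overlaps, because one real number may determine $x$. Instead, we move $x$ slightly so that its overlaps fall on a net, and we pay for the size of the net.

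The Gaussian conditioning that we use goes back to \cite{Bol,BM}. For a bounded number of Lipschitz iterations, the reduction to a scalar channel by orthogonalization is the method of \cite{MW}. Likelihoods of adaptive products were used for lower bounds in \cite{SER}. The supermartingale and the rounding argument are what allow $t$ to be of order $n$.

To state the key step, we make two reductions. By conditioning on its randomness, we may take the receiver to be deterministic. For small $c$ we have $t<\min\{k,n\}$. By Gram--Schmidt, we may then assume that the spread vectors are orthonormal, and likewise the despread vectors; a redundant vector is replaced by a new direction. We call such a receiver \emph{normalized}.

For a measurable set $E$ of pairs (signal, decision), let $\pi_\gamma(E)$ be the supremum of $\prob((x,D)\in E)$ over all randomized decisions $D$ based on $\sqrt\gamma\,x+g$. Since noise can be added to an observation, $\pi_\gamma(E)$ is non-decreasing in $\gamma$. Let
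\[
I(\alpha)=\tfrac12(\alpha-1-\log\alpha),
\]
which is the rate function of the extreme eigenvalues of Wishart matrices in \cite{FHK}. In this section, $K$ denotes constants that depend only on $B$.

\begin{proposition}\label{prop-sim}
Let $C,\beta,\sigma,\eps$ be as in Theorem \ref{thm-main}. Consider a normalized receiver with at most $t$ products, where $1\le t<\min\{k,n\}$. Let $V$ be the span of its spread vectors, and let $D$ be any function of its observations. Then, for $d\ge0$ and $\gamma=(1+\eps)/(\sigma^2+d)$,
\begin{equation}\label{simbd}
\prob\big(\dist(x,V)^2\ge nd,\ (x,D)\in E\big)\le e^{K\Delta}\big(\pi_\gamma(E)+e^{-nI(1+\eps)}\big).
\end{equation}
If $D$ is a function of $y$ alone, then $\prob((x,D)\in E)\le e^{K\Delta}\pi_0(E)+e^{-n}$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop-sim}}

\paragraph{The law of the transcript.}
We reveal the products one at a time. Let $\mathcal V$ and $\mathcal U$ be the spans of the vectors spread and despread so far, and write $P$ and $P^\perp$ for the projections onto a subspace and its complement. The new information in a product is
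\[
\zeta=\sqrt n\,P_{\mathcal U}^\perp Av\qquad\mbox{or}\qquad \zeta=\sqrt n\,P_{\mathcal V}^\perp A^Tu.
\]
We record $\zeta$ in an orthonormal basis of $\mathcal U^\perp$ or $\mathcal V^\perp$, chosen measurably from the past. A \emph{transcript} $\omega$ consists of $y$ followed by these records, up to some moment.

Fix $z\in\R^k$ and $\tau>0$, and suppose for now that $y=Az+\tau w$. Let $f_{z,\tau}$ be the density of $(A,y)$. The pairs $(A,y)$ that produce $\omega$ form an affine space, parametrized by $\tilde A=P_{\mathcal U}^\perp AP_{\mathcal V}^\perp$. By Fubini's theorem, applied to one product at a time, $\omega$ has a density $p_{z,\tau}(\omega)$. It equals the integral of $f_{z,\tau}$ over this space, times a factor that does not depend on $(z,\tau)$. We always use this version, so that the formulas below hold for every $\omega$.

Define the running quantities
\[
z_\perp=P_{\mathcal V}^\perp z,\qquad \theta=\frac1{\tau^2+\|z_\perp\|^2/n},\qquad
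\rho=\theta P_{\mathcal U}^\perp(y-AP_{\mathcal V}z).
\]
Initially, $\theta=\theta_0=1/(\tau^2+\|z\|^2/n)$, and
\begin{equation}\label{init}
y=g/\sqrt{\theta_0},\qquad \rho=\sqrt{\theta_0}\,g.
\end{equation}
Given $\omega$, the density of $\tilde A$ is proportional to
\[
\exp\Big(-\frac n2{\rm tr}(\tilde A^T\tilde A)-\frac{\|\rho/\theta-\tilde Az_\perp\|^2}{2\tau^2}\Big).
\]
Completing the square shows that $\tilde A$ is Gaussian with mean $\rho z_\perp^T/n$. In orthonormal bases of $\mathcal U^\perp$ and $\mathcal V^\perp$, its rows are independent with covariance $\Sigma/n$, where $\Sigma={\rm Id}-\theta z_\perp z_\perp^T/n$. We now read off the effect of one product, using primes for updated quantities.

For the spreading of $v$, put $a=\langle z,v\rangle/\sqrt n$. Then $\rho'/\theta'=\rho/\theta-a\zeta$, and we find, with $g$ standard normal in $\mathcal U^\perp$,
\begin{equation}\label{spread}
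\frac1{\theta'}=\frac1\theta-a^2,\qquad \zeta=a\rho+\sqrt{\theta/\theta'}\,g,\qquad
\rho'=\rho-a\sqrt{\theta\theta'}\,g.
\end{equation}
Note that $a^2\theta\theta'=\theta'-\theta$. For the despreading of $u$, we have
\begin{equation}\label{despread}
\theta'=\theta,\qquad \rho'=\rho-\sqrt n\,bu,\qquad\mbox{where } b=\langle\rho,u\rangle/\sqrt n,
\end{equation}
and $\zeta$ is normal with mean $bz_\perp$ and covariance $\Sigma$. Since $\Sigma\le{\rm Id}$ and $\det\Sigma=\theta\tau^2\ge\theta_0\tau^2$, the density of $\zeta$ is at most $(\theta_0\tau^2)^{-1/2}$ times the density of
\begin{equation}\label{fake}
P_{\mathcal V}^\perp(bz+g).
\end{equation}

\paragraph{Simulated transcripts.}
A \emph{label} is a deterministic list $\lambda=(\theta_0,a_1,a_2,\ldots)$, with one number $a_i$ for each spreading, such that
\begin{equation}\label{label}
1/\theta_0-\sum_ia_i^2\ge\sigma^2+d.
\end{equation}
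Given a label and any $z\in\R^k$, we let the receiver interact with a simulator. The simulator follows (\ref{init})--(\ref{despread}), takes $\theta_0$ and the numbers $a$ from the label, and answers despreadings by (\ref{fake}). If a despreading would make the sum of the numbers $b^2$ exceed $\gamma$, the simulator stops without answering. We call this an \emph{overflow}. Given $\lambda$, the numbers $b$ are functions of the preceding transcript, so any transcript can be stopped by this rule. Let $q_{\lambda,z}$ be the density of the stopped simulated transcript. We need two facts about it.

The first is that
\begin{equation}\label{overflow}
\mbox{under $q_{\lambda,z}$, an overflow has probability at most } e^{-nI(1+\eps)}.
\end{equation}
Let $H=\|\rho\|^2+n\sum b_i^2$, where the sum runs over the despreadings so far. Put $\bar\theta=1/(\sigma^2+d)$ and $T=\bar\theta/\eps$, and consider
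\[
X=\Big(\frac T{T+\theta}\Big)^{n/2}\exp\Big(\frac H{2(T+\theta)}\Big).
\]
By (\ref{init}), $X$ starts with mean 1. A despreading changes neither $H$ nor $\theta$. In a spreading, $\rho$ receives a Gaussian increment of variance $\theta'-\theta$ in at most $n$ dimensions. Hence, conditionally on the past,
\[
\expec\exp\Big(\frac{\|\rho'\|^2}{2(T+\theta')}\Big)\le
\Big(\frac{T+\theta'}{T+\theta}\Big)^{n/2}\exp\Big(\frac{\|\rho\|^2}{2(T+\theta)}\Big).
\]
Since $\theta'\ge\theta$, it follows that $X$ is a supermartingale. At an overflow, $H>n\gamma$, and $\theta\le\bar\theta$ by (\ref{label}). Thus $X\ge(1+\eps)^{-n/2}e^{n\eps/2}=e^{nI(1+\eps)}$, and optional stopping gives (\ref{overflow}).

The second fact is that the simulator uses $z$ only through one Gaussian observation. Write $Y_i=b_iz+g_i\in\R^k$ for the vectors in (\ref{fake}) before projection. When the simulation ends, draw one more such vector, with $b_i$ chosen to make $\sum b_i^2=\gamma$. Put $Y=\gamma^{-1/2}\sum b_iY_i$. The likelihood ratio of all these data, relative to $z=0$, is
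\[
\exp\big(\sqrt\gamma\langle z,Y\rangle-\gamma\|z\|^2/2\big)=\frac{\varphi_1(Y-\sqrt\gamma z)}{\varphi_1(Y)},
\]
where $\varphi_r$ is the $N(0,r\,{\rm Id})$ density on $\R^k$. This ratio has mean 1 for every $z$, so $Y$ is standard normal when $z=0$. Therefore, in general, $Y$ is distributed as $\sqrt\gamma z+g$, and the law of $\omega$ given $Y$ does not depend on $z$. Moreover, for all $z$ and $\omega$,
\begin{equation}\label{suff}
q_{\lambda,z}(\omega)=q_{\lambda,0}(\omega)\,
\expec_0\Big[\frac{\varphi_1(Y-\sqrt\gamma z)}{\varphi_1(Y)}\,\Big|\,\omega\Big].
\end{equation}
Here the conditional expectation integrates out the unrecorded components of the $Y_i$, which are independent standard normals when $z=0$.

\paragraph{Rounding.}
Put $\delta=t/n<1$. We say that $\lambda$ \emph{fits} $(x,\omega)$ if there exist $z$ and $\tau$ with
\begin{equation}\label{close}
\|z-x\|\le\delta\sigma\sqrt n,\qquad 1+\delta\le\tau^2/\sigma^2\le1+2\delta,
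\end{equation}
such that $1/\theta_0=\tau^2+\|z\|^2/n$ and $a_i=\langle z,v_i\rangle/\sqrt n$ for every spreading in $\omega$. A label that fits a transcript also fits its initial segments.

Take a $\delta\sigma$-net of the ball of radius $\sqrt B$ in $\R^{\dim V}$, with at most $(1+2\sqrt B/(\delta\sigma))^t$ points. Let $\Lambda$ be the set of labels with $(a_i)$ in this net and $1/\theta_0\in\delta\sigma^2{\mathbb Z}\cap(0,7B^2]$. Then $|\Lambda|\le e^{K\Delta}$.

If $\omega$ is a complete transcript and $\dist(x,V)^2\ge nd$, then some $\lambda\in\Lambda$ fits $(x,\omega)$. Indeed, choose a net point $(a_i)$ within $\delta\sigma$ of $(\langle x,v_i\rangle/\sqrt n)$, and let $z=P_V^\perp x+\sqrt n\sum a_iv_i$. Then choose $\tau$ as in (\ref{close}) so that $\tau^2+\|z\|^2/n\in\delta\sigma^2{\mathbb Z}$. The left side of (\ref{label}) equals $\tau^2+\dist(x,V)^2/n$, so that we do obtain a label.

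\paragraph{Comparison of densities.}
Let $K_0=3+\sqrt B$. By the standard tail bound for the norm of a Gaussian matrix, $\prob(\|A\|>K_0)\le e^{-n}$. In the true model, let $p^*_x$ be the density of the transcript given $x$, restricted to the event $\|A\|\le K_0$. We use twice the inequality
\begin{equation}\label{elem}
\|h+h'\|^2/(1+\delta)\le\|h\|^2+\|h'\|^2/\delta.
\end{equation}

Let $\omega$ be stopped according to $\lambda$, and suppose that $\lambda$ fits $(x,\omega)$, with $z,\tau$ as in (\ref{close}). When $\|A\|\le K_0$, (\ref{elem}) gives
\[
\|y-Az\|^2/\tau^2\le\|y-Ax\|^2/\sigma^2+K_0^2t.
\]
Since $(\tau/\sigma)^n\le e^t$, we get $f_{x,\sigma}\le e^{Kt}f_{z,\tau}$ on this event. We integrate over the affine space belonging to $\omega$, and then use the comparison with (\ref{fake}) for each despreading. This yields
\begin{equation}\label{comp1}
p_x^*(\omega)\le e^{Kt}p_{z,\tau}(\omega)\le e^{Kt}(\theta_0\tau^2)^{-t/2}q_{\lambda,z}(\omega)\le e^{K\Delta}q_{\lambda,z}(\omega).
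\end{equation}

The vector $z$ in (\ref{comp1}) depends on $\omega$, and we must remove this dependence. Since $\gamma\le2/\sigma^2$, we have $\gamma\|z-x\|^2/\delta\le2t$. Hence (\ref{elem}) gives, for all $Y$,
\[
\varphi_1(Y-\sqrt\gamma z)\le(1+\delta)^{k/2}e^{t}\varphi_{1+\delta}(Y-\sqrt\gamma x).
\]
Let $\bar q_{\lambda,x}$ be the average of $q_{\lambda,z'}$ over $z'=x+\sqrt{\delta/\gamma}\,g$. It is given by (\ref{suff}) with $\varphi_{1+\delta}(Y-\sqrt\gamma x)$ in the numerator. Therefore,
\begin{equation}\label{comp2}
p_x^*(\omega)\le e^{K\Delta}\bar q_{\lambda,x}(\omega)\qquad\mbox{whenever $\lambda$ fits $(x,\omega)$.}
\end{equation}

On the event in (\ref{simbd}), some $\lambda\in\Lambda$ fits. The transcript stopped according to $\lambda$ then either ends in an overflow, or is complete and satisfies $(x,D)\in E$. Draw $x$ from its law and $\omega$ from $\bar q_{\lambda,x}$. The first alternative has probability at most $e^{-nI(1+\eps)}$, by averaging (\ref{overflow}). The second has probability at most $\pi_\gamma(E)$, because $\omega$ is now a randomized function of $\sqrt\gamma x+\sqrt{1+\delta}\,g$. We integrate (\ref{comp2}), sum over $\Lambda$, and add $e^{-n}\le e^{-nI(1+\eps)}$. This proves (\ref{simbd}).

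For the last assertion, take $d=0$ and $\omega=y$. Then $q_{\lambda,z}$ does not depend on $z$, and the claim follows from (\ref{comp1}).
\qed

\subsection{Proof of Theorem \ref{thm-main}}

We first bound $\pi_\gamma$ for two sets. Given $Y=\sqrt\gamma x+g$ and a randomized decision $\hat x$ based on $Y$, the variables $\ell(x_i,\hat x_i)$ are independent. Their means are at least $\min_a\expec[\ell(x_i,a)|Y_i]$, and these minima are i.i.d.\ with mean $R_\ell(\gamma)$. Two applications of Hoeffding's inequality give
\begin{equation}\label{pi1}
\pi_\gamma\Big(\frac1k\sum_i\ell(x_i,\hat x_i)\le R_\ell(\gamma)-\eps\Big)\le2e^{-\eps^2k/2}.
\end{equation}

Next, let the decision be a subspace $D$ of dimension at most $t$. Its ball of radius $\sqrt k$ contains $P_Dx$, and has a $\sqrt{\eps k/2}$-net of at most $(4/\eps)^t$ points. If $\dist(x,D)^2<k(m(\gamma)-\eps)$, then some net point has squared distance at most $k(m(\gamma)-\eps/2)$ to $x$. This remains true after projecting that point onto $[-1,1]^k$. By (\ref{pi1}) for the loss $(x_1-a)^2/4$,
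\begin{equation}\label{pi2}
\pi_\gamma\big(\dist(x,D)^2<k(m(\gamma)-\eps)\big)\le2(4/\eps)^te^{-\eps^2k/128}.
\end{equation}
For $c\le1$, the hypothesis $\Delta\le c\eps^2k$ gives $\eps^{-2}\le Kn/(t\sigma)$, so that $(4/\eps)^t\le e^{K\Delta}$.

Let $V_j$ be the span of the vectors spread in the first $j$ stages. It is determined at the end of stage $j-1$. Define
\[
F_j=\big\{\dist(x,V_j)^2\ge k(m(\gamma_{j-1})-\eps)\big\},\qquad1\le j\le s,
\]
and let $F_{s+1}$ be the complement of the event in (\ref{mainbd}). Since $V_1$ is a function of $y$, the last assertion of Proposition \ref{prop-sim} and (\ref{pi2}) bound $\prob(F_1^c)$.

To bound $\prob(F_j\setminus F_{j+1})$, apply (\ref{simbd}) to the first $j$ stages with $d=\beta(m(\gamma_{j-1})-\eps)_+$. By (\ref{super}), the corresponding $\gamma$ is at most $\gamma_j$, so that $\pi_\gamma\le\pi_{\gamma_j}$. For $j<s$ we take $D=V_{j+1}$ and use (\ref{pi2}). For $j=s$ we take $D=\hat x$ and use (\ref{pi1}). Since $I(1+\eps)\ge\eps^2/8$ and $s\le t$, we arrive at
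\[
\prob(F_{s+1}^c)\le\prob(F_1^c)+\sum_{j=1}^s\prob(F_j\setminus F_{j+1})\le\exp\Big(K\Delta-\frac{\eps^2k}{128B}\Big).
\]
This proves (\ref{mainbd}) when $c$ is small enough.
\qed

\section{Receivers of finite precision for $C_{ij}=\pm1$}\label{sec-pm}

When $C_{ij}=\pm1$ with equal probability, exact arithmetic is too powerful, since the product of $A$ with $(1,2,4,\ldots,2^{k-1})$ reveals all of $C$. We therefore include rounding errors in the model. A receiver has \emph{precision} $L\ge1$ if the vectors $u$ and $v$ have entries in $[-L,L]$, and each product is returned with an independent error $g/L$. Its other computations remain unrestricted. For Gaussian $C$, this is a special case of a randomized receiver with exact products.

In \cite{FHK}, the rates for entries $\pm1$ are bounded by Gaussian ones through the inequality $\cosh h\le e^{h^2/2}$. A refinement of this inequality compares the two models for every adaptive receiver. We write $\prob_\pm$ and $\prob_{\rm G}$ for the laws with sign entries and with standard normal entries.

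\begin{theorem}\label{thm-pm}
For every $(s,t)$-receiver of precision $L$, and every event $E$ determined by $x$ and by the receiver's observations and randomness,
\begin{equation}\label{pmbd}
\prob_\pm(E)\le\exp\big(\beta(\sigma^{-2}+tL^4)^2\big)\,\prob_{\rm G}(E).
\end{equation}
Consequently, Theorem \ref{thm-main} holds for $C_{ij}=\pm1$ and receivers of precision $L$, with $e^{-c\eps^2k/2}$ on the right side of (\ref{mainbd}), provided that also $\sigma^{-2}+tL^4\le\eps\sqrt{cn/2}$.
\end{theorem}

\proof We replace the entries one at a time, as in Lindeberg's method; see \cite{KM} for its use in CDMA. Fix $x$, the receiver's randomness, and all entries of $C$ except one, which we call $\xi$. This entry shifts the mean of one coordinate of $y$ and of one coordinate of each product. Measured in standard deviations of the noise, the shifts are at most $|\xi|/(\sigma\sqrt n)$ and $|\xi|L^2/\sqrt n$. At any given sequence of observations, the density therefore has the form $p_0\exp(\xi N-\xi^2S/2)$, where $p_0,N,S$ do not depend on $\xi$, and
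\[
0\le S\le(\sigma^{-2}+tL^4)/n.
\]
The averages of the exponential over a random sign and over a standard normal variable are
\[
e^{-S/2}\cosh N\qquad\mbox{and}\qquad(1+S)^{-1/2}\exp\Big(\frac{N^2}{2(1+S)}\Big).
\]
We claim that the first is at most $e^{S^2}$ times the second. Multiplying $kn$ such factors then gives (\ref{pmbd}).

Comparing power series gives $\sinh^2N\le N^2e^{N^2/3}$. Hence $(1-N^2/2)\sinh^2N\le N^2$, which is equivalent to $|\tanh N|\le|N|/h$ with $h=\sqrt{1+N^2/2}$. Integrating, we get $\log\cosh N\le2(h-1)$, so that
\[
\log\cosh N-\frac{N^2}{2(1+S)}\le\frac{2S(h-1)-(h-1)^2}{1+S}\le S^2.
\]
Since $e^{-S/2}\le(1+S)^{-1/2}$, the claim follows.
\qed

In the rest of the paper, we treat two settings together:
\begin{itemize}
\item[(G)] $C_{ij}$ is standard normal, and the products are exact;
\item[(S)] $C_{ij}=\pm1$, and the precision $L=L_n$ satisfies $\log n\le L\le n^{o(1)}$.
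\end{itemize}

\section{The optimal bit-error rate}\label{sec-ber}

From now on, the symbols are bits, so that $x_i=\pm1$ with equal probability. Let $Q(h)=\prob(G\ge h)$. For the loss $|x_1-a|/2$, which counts bit errors, we have $R_\ell(\gamma)=Q(\sqrt\gamma)$. Also,
\begin{equation}\label{mQ}
m(\gamma)=1-\expec\tanh(\gamma+\sqrt\gamma G)\ge Q(\sqrt\gamma),
\end{equation}
since an estimate with the wrong sign has squared error at least 1. For $\sigma>0$, the sequence (\ref{SE}) increases to the smallest solution $\Gamma_\infty$ of $\gamma(\sigma^2+\beta m(\gamma))=1$. Let
\[
\Gamma^+=\inf\{\gamma\ge0:\gamma(\sigma^2+\beta m(\gamma))>1\}.
\]
Let $P_n(s,t)$ be the infimum of the expected fraction of bit errors over all $(s,t)$-receivers, where $t\ge2s$.

\begin{theorem}\label{thm-ber}
Fix $\beta$ and $\sigma>0$. Let $t_n=o(n)$ in setting {\rm(G)}, and $t_n=o(\sqrt n/L^4)$ in setting {\rm(S)}. Then,\\
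(a) for fixed $s\ge1$,
\[
\lim_{n\to\infty}P_n(s,t_n)=Q(\sqrt{\Gamma_s});
\]
(b) for $s_n\to\infty$,
\[
Q(\sqrt{\Gamma^+})\le\liminf_{n\to\infty}P_n(s_n,t_n)\le\limsup_{n\to\infty}P_n(s_n,t_n)\le Q(\sqrt{\Gamma_\infty}).
\]
For each $\sigma$, we have $\Gamma^+=\Gamma_\infty$ for all but countably many $\beta$.
\end{theorem}

By part (a), many parallel products in a stage are no better than one spreading and one despreading. The bounds are attained by receivers of the form $\hat x^0=0$, $r^0=0$,
\begin{equation}\label{rec}
r^j=y-A\hat x^{j-1}+\kappa_jr^{j-1},\qquad z^j=\hat x^{j-1}+A^Tr^j,\qquad \hat x^j=f_j(z^j),
\end{equation}
where $f_j$ acts on each coordinate. With $\kappa_j=0$, this is SD-PIC when $f_j$ is the identity, and HD-PIC when $f_j$ is the sign. Bayes AMP is the choice
\begin{equation}\label{amp}
f_j(h)=\tanh(\Gamma_jh),\qquad \kappa_j=\beta\Gamma_{j-1}m(\Gamma_{j-1}).
\end{equation}
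In setting (S), the products in (\ref{rec}) carry their errors, and $r^j$ is clipped to $[-L,L]^n$ before it is despread.

We use the following case of \cite[Theorems 1 and 2]{BM}. In setting (G), with $\beta$, $\sigma\ge0$ and $j$ fixed, the empirical laws of the numbers $x_iz_i^j$ and of the coordinates of $r^j$ converge in probability to $N(1,1/\Gamma_j)$ and $N(0,1/\Gamma_j)$, together with their second moments. In \cite{BM}, $\kappa_j$ is an empirical average that converges to the value in (\ref{amp}). Since the $f_j$ are Lipschitz and $\|A\|$ is bounded, this changes the iterates by $o(\sqrt n)$ in norm.

\begin{proposition}\label{prop-se}
Fix $\beta$ and $J$. Let the noise level $\sigma_n\ge n^{-o(1)}$ converge to $\sigma\ge0$, and define (\ref{SE}) and (\ref{amp}) using $\sigma$. In both settings, the empirical law of the numbers $x_iz_i^J$ converges weakly, in probability, to $N(1,1/\Gamma_J)$.
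\end{proposition}

\proof By symmetry we may fix $x$. First let $C$ be Gaussian. We call the iterates with noise level $\sigma$, exact products and no clipping the \emph{ideal} iterates. On the set where $\|A\|\le K_0$ and $\|w\|\le2\sqrt n$, they have norm $O(\sqrt n)$. By induction they are $O(1)$-Lipschitz functions of the entries of $(C,w)$ on this set, whose complement has exponentially small probability.

Fix a bounded Lipschitz function $\psi$ and $\eps>0$. We apply Gaussian concentration to Lipschitz extensions of $k^{-1/2}\sum_i\psi(x_iz_i^J)$ and $\dist(r^j,[-L,L]^n)$. Their medians are located by the result just quoted, since $L\to\infty$. Thus, outside an event of exponentially small probability, the ideal iterates satisfy
\[
\Big|\frac1k\sum_i\psi(x_iz_i^J)-\expec\psi(1+G/\sqrt{\Gamma_J})\Big|\le\eps,\qquad
\max_{j\le J}\dist(r^j,[-L,L]^n)\le\eps\sqrt n.
\]
Outside a similar event, $(\sigma_n-\sigma)w$ and the rounding errors have norm at most $\eps\sqrt n$. By induction, the actual iterates are then within $O(\eps\sqrt n)$ of the ideal ones. This proves the claim for Gaussian $C$, with or without finite precision, and with exponentially small failure probability. The factor in (\ref{pmbd}) is $e^{o(n)}$, so the claim follows in setting (S).
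\qed

\noindent{\bf Proof of Theorem \ref{thm-ber}.} The upper bounds follow from Proposition \ref{prop-se} with the output ${\rm sign}(z^J)$. We take $J=s$ in (a), and $J$ arbitrarily large in (b).

For the lower bounds, note that the conditions on $t$ in Theorems \ref{thm-main} and \ref{thm-pm} hold for each fixed $\eps$ and large $n$. In (a), define $\gamma_j$ by equality in (\ref{super}). By continuity of $m$, we have $\gamma_s\to\Gamma_s$ as $n\to\infty$ and then $\eps\downarrow0$. In (b), take any $\gamma$ with $\gamma(\sigma^2+\beta m(\gamma))>1$. For small $\eps$, the sequence $\gamma_1=\cdots=\gamma_s=\gamma$ satisfies (\ref{super}).

Finally, if $\beta'>\beta$, then $\Gamma^+(\beta')\le\Gamma_\infty(\beta)$. The intervals $(\Gamma_\infty,\Gamma^+)$ for different loads are therefore disjoint, and only countably many are non-empty.
\qed

\section{An application: error-free decoding in mobile communication systems}\label{sec-cdma}

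We now ask, as in \cite{FHK}, that all $k$ bits be decoded correctly.

\subsection{Results for the number of stages and the number of users}

We assume that $\sigma=\sigma_n$ satisfies
\begin{equation}\label{low}
\limsup_{n\to\infty}2\sigma^2\log n<1,\qquad\sigma\ge n^{-o(1)}.
\end{equation}
The constant in the first condition is the one required even for orthogonal codes. Let $\log^{(s)}$ be the $s$-fold iterated natural logarithm, and let $\log^*n$ be the least $s$ with $\log^{(s)}n\le1$. Define
\[
\beta_*=\frac1{\max_{\gamma>0}\gamma m(\gamma)}.
\]
This is the load up to which (\ref{SE}) with $\sigma=0$ diverges. It is known in the study of AMP, and numerically $\beta_*\approx2.085$; see for example \cite{JGMS}. Fix $p\in(0,1)$, and let $s_n^*$ be the least $s$ for which some $(s,2s)$-receiver outputs $x$ with probability at least $p$.

\begin{theorem}[Number of stages at fixed load]\label{thm-stages}
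Assume (\ref{low}), and fix $\beta$.\\
(a) If $\beta<\beta_*$, then $s_n^*=\log^*n+O(1)$ in both settings.\\
(b) If $\beta>\beta_*$, then $s_n^*=\Theta(n/\log(1/\sigma))$ in setting {\rm(G)}, and $s_n^*\ge n^{1/2-o(1)}$ in setting {\rm(S)}.
\end{theorem}

\begin{theorem}[Number of users for $s$ stages]\label{thm-users}
Assume (\ref{low}), fix $s\ge2$ and $\alpha>0$, and let
\[
k=(\alpha+o(1))\frac n{2\log^{(s)}n}.
\]
In both settings, the following statements hold with probability tending to 1.\\
(a) If $\alpha<1$, then an explicit $(s,2s)$-receiver makes no bit error.\\
(b) If $\alpha>1$ and $t\le n^a$ for a fixed $a<1/2$, then any given $(s,t)$-receiver makes $n^{1-o(1)}$ bit errors.
\end{theorem}

The receiver in Theorem \ref{thm-users}(a) is parallel interference cancellation with the \emph{limiter}
\begin{equation}\label{limiter}
f(h)=\max\{-1,\min\{1,h/\mu\}\},
\end{equation}
where $\mu>0$ is a small constant. In Theorem \ref{thm-stages}(a), it is preceded by a bounded number of stages of AMP.

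\subsection{Proof of the impossibility statements}

Suppose that $\beta>\beta_*$, and choose $\gamma$ with $\beta\gamma m(\gamma)>1$. For a small fixed $\eps<Q(\sqrt\gamma)$, the constant sequence $\gamma$ satisfies (\ref{super}), whatever $\sigma$ is. We have $\Delta\le c\eps^2k$ when $t$ is at most a small multiple of $n/\log(1/\sigma)$. The extra condition in Theorem \ref{thm-pm} holds when $t$ is at most a small multiple of $\sqrt n/L^4$. This proves the lower bounds in Theorem \ref{thm-stages}(b).

For the other two statements, let $t\le n^a$ with $0<a<1/2$, and take $\eps=n^{-\delta}$ with $0<\delta<1/2-a$. Since $k=n^{1-o(1)}$, both conditions on $t$ hold, and $\eps^2k\to\infty$. Define
\[
\gamma_j=\frac{1+\eps}{\beta(m(\gamma_{j-1})-\eps)}.
\]
Then $\gamma_1=(1+o(1))/\beta$. As long as $\gamma_{j-1}=o(\log n)$, we have $Q(\sqrt{\gamma_{j-1}})=n^{-o(1)}\ge2\eps$. By (\ref{mQ}), the number $\gamma_j$ is then positive, satisfies (\ref{super}), and obeys
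\begin{equation}\label{tower}
\gamma_j\le\frac4{\beta Q(\sqrt{\gamma_{j-1}})}.
\end{equation}
If all of $\gamma_1,\ldots,\gamma_s$ are $o(\log n)$, then Theorems \ref{thm-main} and \ref{thm-pm} give at least $k(Q(\sqrt{\gamma_s})-\eps)=n^{1-o(1)}$ bit errors, with probability tending to 1.

Recall that $Q(\sqrt\gamma)=e^{-(1+o(1))\gamma/2}$ as $\gamma\to\infty$. For fixed $\beta$, (\ref{tower}) gives $\gamma_j\le\max\{K,e^{\gamma_{j-1}}\}$ with $K=K(\beta)$. Hence $\gamma_j\le\log\log n$ for $j\le\log^*n-O(1)$, which proves the lower bound in Theorem \ref{thm-stages}(a).

In Theorem \ref{thm-users}(b), we have $\gamma_1=(2/\alpha+o(1))\log^{(s)}n$. By (\ref{tower}),
\[
\gamma_2\le(\log^{(s-1)}n)^{1/\alpha+o(1)}=o(\log^{(s-1)}n).
\]
Induction gives $\gamma_j=o(\log^{(s+1-j)}n)$ for $2\le j\le s$, which completes the proof.
\qed

\subsection{Proof of the achievability statements}

We analyse (\ref{rec}) without clipping, and check at the end that clipping does not occur. We write w.h.p.\ for `with probability tending to 1', and put $L=\infty$ in setting (G). Choose $\mu\in(0,1/3)$ with $(1-3\mu)^2>\limsup2\sigma^2\log n$. For Theorem \ref{thm-users}(a), we also require $(1-2\mu)^2>\alpha$.

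A \emph{limiter stage} is a stage of (\ref{rec}) with $\kappa_j=0$ and with $f_j$ given by (\ref{limiter}). Let $M=W-{\rm Id}$ and $e^j=x-\hat x^j$, and let $N_j$ be the number of non-zero coordinates of $e^j$. In a limiter stage,
\begin{equation}\label{errrec}
z^j=x+Me^{j-1}+\nu^j,\qquad\nu^j=A^T(\sigma w-g_j/L)+g_j'/L.
\end{equation}

There are constants $K_1$ and $\eps_0>0$ such that, with $n_0=\lfloor\eps_0n\rfloor$, the following hold w.h.p.:
\begin{itemize}
\item[(i)] $\|A\|\le K_1$;
\item[(ii)] every principal submatrix of $M$ of size at most $4n_0$ has norm at most $\mu/4$;
\item[(iii)] $\|\nu^j\|_\infty\le1-3\mu$ in the first $\log^2n$ limiter stages.
\end{itemize}
Statement (i) is standard. For $\eta\le1$, a fixed principal submatrix of $M$ of size $l$ has norm larger than $\eta$ with probability at most $2\cdot9^le^{-c_0\eta^2n}$, where $c_0>0$ is absolute \cite[Sections 4.4 and 4.6]{Ver}. A union bound gives (ii). Given $A$, each $\nu_i^j$ is normal with variance $W_{ii}(\sigma^2+L^{-2})+L^{-2}$, and $\max_iW_{ii}\to1$ in probability. A union bound gives (iii). We work on this event.

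\paragraph{Sparse errors shrink.}
By (\ref{errrec}) and (iii),
\begin{equation}\label{implies}
e_i^j\ne0\quad\Longrightarrow\quad|(Me^{j-1})_i|>2\mu.
\end{equation}
Suppose that $N_{j-1}\le n_0$, and apply (ii) to the support of $e^{j-1}$ together with $\min\{N_j,n_0\}$ coordinates from the support of $e^j$. Since $\|e^{j-1}\|^2\le4N_{j-1}$, we get $4\mu^2\min\{N_j,n_0\}\le\mu^2N_{j-1}/4$. Hence
\begin{equation}\label{shrink}
N_{j-1}\le n_0\quad\Longrightarrow\quad N_j\le N_{j-1}/16.
\end{equation}

This already gives the upper bound in Theorem \ref{thm-stages}(b). Despread $T$ coordinate vectors to learn $T$ rows of $A$. Among all sign vectors, take a least squares fit to the corresponding coordinates of $y$. By the Chernoff bound, a given sign vector that differs from $x$ in more than $n_0$ places fits at least as well as $x$ with probability at most $(1+n_0/(n\sigma^2))^{-T/2}$. This is $o(2^{-k})$ when $T$ is a large multiple of $n/\log(1/\sigma)$. Starting from this fit, $O(\log n)$ limiter stages remove all errors, by (\ref{shrink}).

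\paragraph{Removing one user.}
To reach $\log^*n$, we need much faster decay than (\ref{shrink}). We use a leave-one-out argument, in the style of \cite{MWCC}.

For Theorem \ref{thm-users}(a), put $J=0$ and use only limiter stages. Here $k\le n_0$ for large $n$. For Theorem \ref{thm-stages}(a), the sequence (\ref{SE}) with $\sigma=0$ diverges, since $\Gamma_j\ge(\beta_*/\beta)\Gamma_{j-1}$. By Proposition \ref{prop-se}, we can fix $J$ such that, w.h.p., AMP has $x_iz_i^J<2\mu$ for at most $n_0/2$ users. We add this to (i)--(iii), put $\hat x^J=f(z^J)$, and use limiter stages from then on. In both cases, we denote the resulting event by $\mathcal G$.

Run the same recursion in the system from which user $i$ is absent, with the same noise and rounding errors. Let $e^{j,i}$ be its error vector, with coordinate $i$ set to 0. Then $Ae^{j,i}$ is independent of column $A_i$ of $A$. Put $D_j=\max_i\|e^j-e^{j,i}\|$.

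In each of the first $J$ stages, user $i$ contributes a vector of norm at most $2K_1$ to the residual. All maps involved have bounded Lipschitz constants on $\mathcal G$. Thus, off coordinate $i$, the two versions of $z^J$ differ by $O(1)$ in norm. It follows that $D_J=O(1)$, and that $e^{J,i}$ has at most $n_0$ non-zero coordinates. For $J=0$ we simply have $D_0=1$.

The proof of (\ref{shrink}) applies to the smaller systems as well, so all supports have size at most $n_0$ for $j\ge J$. The limiter is $1/\mu$-Lipschitz, and $|e_i^j|\le2$. By (\ref{errrec}) and (ii), we obtain
\[
D_j\le2+D_{j-1}/4,\qquad j>J.
\]
Hence $D_j\le3$ for all $j\ge J'$, where $J'$ is a constant, and $J'=0$ when $J=0$.

Let $j\ge J'$ and $1\le h\le n$, and suppose that $N_j\le n/h$. By (ii), $|(M(e^j-e^{j,i}))_i|\le\mu$. Thus, by (\ref{implies}), $e_i^{j+1}\ne0$ implies that
\[
|\langle A_i,Ae^{j,i}\rangle|>\mu,\qquad\mbox{while}\qquad\|Ae^{j,i}\|\le K_1(2\sqrt{N_j}+3)\le5K_1\sqrt{n/h}.
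\]
By independence and the sub-Gaussian tail bound, this has probability at most $2e^{-2c_1h}$, where $c_1=\mu^2/(100K_1^2)$. Markov's inequality gives
\begin{equation}\label{fast}
\prob\big(\mathcal G,\ N_j\le n/h,\ N_{j+1}>ne^{-c_1h}\big)\le\frac{2k}ne^{-c_1h}.
\end{equation}

\paragraph{Counting the stages.}
For Theorem \ref{thm-stages}(a), fix a large $h_0$ and put $h_{l+1}=e^{c_1h_l}$. By (\ref{shrink}), we have $N_j\le n/h_0$ at some bounded stage $j\ge J'$. From there, we apply (\ref{fast}) until $h_l>n$, at which point no error remains. For large $h_0$, we have $c_1h_{l+1}/2\ge\exp(c_1h_l/2)$, so this takes at most $\log^*n$ stages. The total failure probability is at most $2\beta\sum_{l\ge1}1/h_l+o(1)$, which is less than $1-p$ for large $h_0$.

For Theorem \ref{thm-users}(a), we need the correct constant in the first stage. Since $k=o(n)$, there is a sequence $\eta_n\to0$ such that $\|M\|\le\eta_n$ w.h.p. On this event $\|Ae^{0,i}\|^2\le(1+\eta_n)k$. Moreover,
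\[
x_iz_i^1=1+M_{ii}+x_i\langle A_i,Ae^{0,i}\rangle+x_i\nu_i^1.
\]
We treat the case $|\nu_i^1|>\mu$ separately, and recall that $(1-2\mu)^2>\alpha$. For some $c_2,\delta>0$ and large $n$, we obtain
\[
\prob(e_i^1\ne0,\ \|M\|\le\eta_n)\le n^{-c_2}+\exp\Big(-(1-2\mu-o(1))^2\frac n{2k}\Big)\le(\log^{(s-1)}n)^{-1-2\delta}.
\]
Hence, w.h.p., $N_1\le n/h_1$ with $h_1=(\log^{(s-1)}n)^{1+\delta}$. The numbers $h_{j+1}=e^{c_1h_j}$ satisfy $h_j/\log^{(s-j)}n\to\infty$ for $j\le s$, where $\log^{(0)}n=n$. In particular, $h_s>n$. By (\ref{fast}), the errors vanish w.h.p.\ at the first $j$ with $h_j>n$, and by (\ref{shrink}) they do not return.

\paragraph{Clipping does not occur.}
In setting (S), we have used at most $2\log^*n$ stages for large $n$, and all spread vectors lie in $[-1,1]^k$. It remains to bound $\|r^j\|_\infty$. Fix $l\le n$, and let $\tilde x^j,\tilde r^j$ be the iterates obtained when row $l$ of $A$ and coordinate $l$ of the residual are set to zero. Since $\tilde x^j$ is bounded and independent of that row, $(A(x-\tilde x^j))_l$ is $O(\sqrt{\log n})$ for all $l$ and $j$, w.h.p. The same holds for all noise coordinates. By (\ref{rec}) and (i), the quantity $d_j=\|\hat x^j-\tilde x^j\|+\|r^j-\tilde r^j\|$ satisfies $d_j\le K(d_{j-1}+\sqrt{\log n})$ for a constant $K\ge1$. Therefore,
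\[
|r_l^j|\le d_j\le(2K)^{2\log^*n}\sqrt{\log n}\le\log n\le L
\]
for large $n$. This completes the proofs of Theorems \ref{thm-stages} and \ref{thm-users}.
\qed

\subsection{Discussion}

The proof of Theorem \ref{thm-users}(a) uses neither the lower bound on $\sigma$ nor the presence of rounding errors. It therefore applies to the noiseless model of \cite{FHK}. There, two stages with a limiter serve $(1-o(1))n/(2\log\log n)$ users. This may be compared with the range $o(n^{2/3}/\log n)$ proved in \cite{FHK} for two-stage SD-PIC, and with the order $n/\log n$ for a single matched filter \cite{LV}. Our argument needs a Lipschitz decision function, so it does not cover HD-PIC itself.

The lower bounds count products with $C$. They do not bound the running time of an algorithm that may inspect all entries of $C$, and so they do not prove the conjecture that AMP is optimal among all polynomial-time algorithms. For Gaussian $C$, they do show that an algorithm which passes the barrier of Corollary \ref{cor-linear} needs, up to a constant, as many products as it takes to read the whole matrix.

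Two questions remain open. For $C_{ij}=\pm1$, the restriction to $n^{1/2-o(1)}$ products comes only from Theorem \ref{thm-pm}, and we expect that $n^{1-o(1)}$ is the truth. We also leave open the critical loads, namely $\beta=\beta_*$ in Theorem \ref{thm-stages} and the loads with $\Gamma^+>\Gamma_\infty$ in Theorem \ref{thm-ber}.

\begin{thebibliography}{99}

\bibitem{BKMMZ} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane and L.~Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. {\it Proc.\ Natl.\ Acad.\ Sci.\ USA} {\bf 116} (2019).

\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. {\it IEEE Trans.\ Inform.\ Theory} {\bf 57} (2011).

\bibitem{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. {\it Comm.\ Math.\ Phys.} {\bf 325} (2014).

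\bibitem{BHSW} M.~Braverman, E.~Hazan, M.~Simchowitz and B.~Woodworth. The gradient complexity of linear regression. {\it Proc.\ COLT} (2020).

\bibitem{CMW} M.~Celentano, A.~Montanari and Y.~Wu. The estimation error of general first order methods. {\it Proc.\ COLT} (2020).

\bibitem{DMM} D.~Donoho, A.~Maleki and A.~Montanari. Message-passing algorithms for compressed sensing. {\it Proc.\ Natl.\ Acad.\ Sci.\ USA} {\bf 106} (2009).

\bibitem{FHK} A.~Fey, R.~van der Hofstad and M.J.~Klok. Large deviations for eigenvalues of sample covariance matrices, with applications to mobile communication systems. {\it Adv.\ in Appl.\ Probab.} {\bf 40} (2008). arXiv:0712.3650.

\bibitem{HK} R.~van der Hofstad and M.J.~Klok. Performance of DS-CDMA systems with optimal hard-decision parallel interference cancellation. {\it IEEE Trans.\ Inform.\ Theory} {\bf 49} (2003).

\bibitem{JGMS} C.~Jeon, R.~Ghods, A.~Maleki and C.~Studer. Optimality of large MIMO detection via approximate message passing. {\it Proc.\ IEEE ISIT} (2015).

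\bibitem{Kab} Y.~Kabashima. A CDMA multiuser detection algorithm on the basis of belief propagation. {\it J.\ Phys.\ A} {\bf 36} (2003).

\bibitem{KM} S.B.~Korada and A.~Montanari. Applications of the Lindeberg principle in communications and statistical learning. {\it IEEE Trans.\ Inform.\ Theory} {\bf 57} (2011).

\bibitem{LV} M.~L\"owe and F.~Vermet. Capacity bounds for the CDMA system and a neural network: a moderate deviations approach. {\it ESAIM Probab.\ Stat.} {\bf 13} (2009).

\bibitem{MWCC} C.~Ma, K.~Wang, Y.~Chi and Y.~Chen. Implicit regularization in nonconvex statistical estimation. {\it Found.\ Comput.\ Math.} {\bf 20} (2020).

\bibitem{MW} A.~Montanari and Y.~Wu. Statistically optimal first order algorithms: a proof via orthogonalization. {\it Inf.\ Inference} {\bf 13} (2024).

\bibitem{RWYZ} C.~Rashtchian, D.~Woodruff, P.~Ye and H.~Zhu. Average-case communication complexity of statistical problems. {\it Proc.\ COLT} (2021).

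\bibitem{RP} G.~Reeves and H.~Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. {\it IEEE Trans.\ Inform.\ Theory} {\bf 65} (2019).

\bibitem{SER} M.~Simchowitz, A.~El Alaoui and B.~Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. {\it Proc.\ STOC} (2018).

\bibitem{Tan} T.~Tanaka. A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors. {\it IEEE Trans.\ Inform.\ Theory} {\bf 48} (2002).

\bibitem{VA} M.K.~Varanasi and B.~Aazhang. Multistage detection in asynchronous code-division multiple-access communications. {\it IEEE Trans.\ Commun.} {\bf 38} (1990).

\bibitem{Ver} R.~Vershynin. {\it High-Dimensional Probability}. Cambridge University Press (2018).

\end{thebibliography}

\end{document}
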